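\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\pt}{\partial_t}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\thick}{\text{-thick}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{{\sc pinching sets of horizontal curves\\ of hyperbolic metrics}}
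\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A horizontal curve of hyperbolic metrics of finite length converges smoothly away from a closed pinching set. We obtain the optimal rate of convergence, and describe the metric down to exponentially small scales in the degenerating collars. We also find the sharp condition on the collapsing lengths under which the pinching set consists of real analytic closed curves. If this condition is relaxed at all, the pinching set can be a pseudo-circle.
\end{abstract}

\section{Introduction}

A degenerating sequence of hyperbolic metrics on a closed oriented surface $M$ has a limit on the complement of finitely many simple closed curves, provided that one passes to a subsequence and pulls back by diffeomorphisms (Theorem \ref{DM}). When the surface is the domain of an evolution equation, one would like to do neither. This leads to families of metrics that contain no motion by diffeomorphisms to begin with.

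\begin{defn}
Let $M$ have genus $\gamma\ge2$. A smooth family $g(t)$, $t\in[0,T)$, of hyperbolic metrics on $M$ is a \emph{horizontal curve} if $\pt g=\re\Psi(t)$, where each $\Psi(t)$ is a holomorphic quadratic differential on $(M,g(t))$. Its speed and its remaining length are
$$v(t):=\|\pt g\|_{L^2(M,g(t))},\qquad \cl(t):=\int_t^Tv(s)\,ds.$$
\end{defn}

Up to a constant factor, these are the Weil--Petersson speed and length. We write $|S|_{C^k(g)}=\sum_{l\le k}|\nabla_g^lS|_g$ for a tensor $S$, and $\|S\|_{C^k(V,g)}$ for the supremum of this function over $V$. The $\de$-thick part of a surface is the set where $\inj\ge\de$. Our starting point is the following result of Rupflin and Topping.

\begin{thm}[{\cite[Theorem 1.2]{RT}}]\label{RTthm}
Let $g(t)$ be a horizontal curve with $\cl(0)<\infty$. There is a closed set $F\subset M$, with at most $3(\gamma-1)$ components, such that $g(t)$ converges smoothly locally on $\cu=M\setminus F$ to a complete hyperbolic metric $h$ of finite area. If $\ci=\inj_h$ on $\cu$ and $\ci=0$ on $F$, then
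$\|\inj_{g(t)}^{1/2}-\ci^{1/2}\|_{C^0}\le K_0\cl(t)$, with $K_0=K_0(\gamma)$. Moreover, if $(2K_0\cl(t_0))^2<\de$ and $s,t\in[t_0,T)$, then
\begin{equation}\label{RTest}
\|g(t)-h\|_{C^k(\de\thick(\cu,h),h)}+\|g(t)-h\|_{C^k(\de\thick(M,g(s)),g(s))}\le C\de^{-1/2}\cl(t),
\end{equation}
where $C$ depends only on $k$ and $\gamma$.
\end{thm}

Following \cite{RTglobal}, we call $F$ the \emph{pinching set}. Estimate \eqref{RTest} does not reach the `liquid' part of the surface, where the injectivity radius is below $\cl(t)^2$. The theorem also leaves open whether $F$ is a union of closed curves, as it would be in Deligne--Mumford convergence.

Our main result addresses both points and sharpens \eqref{RTest}. We say that a homotopy class $\si$ of simple closed curves \emph{pinches} if the length $\ell(t)$ of its $g(t)$-geodesic tends to zero as $t\uparrow T$. We write $\sys(h)$ for the length of the shortest closed geodesic of $(\cu,h)$, and $S^1=\R/2\pi\Z$.

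\begin{thm}\label{main}
In the setting of Theorem \ref{RTthm}, the set $F$ has measure zero, it has one component $F_\si$ for each pinching class $\si$, and the following hold.
\begin{enumerate}
\item[(i)] The right-hand side of \eqref{RTest} can be replaced by
\begin{equation}\label{rate}
C\left(\ep^{-1/2}\cl(t)+\de^{-2}\cl(t)^4\right),\qquad \ep:=\min\{1,\de+\sys(h)\},
\end{equation}
where $C$ depends only on $k$ and $\gamma$.
\item[(ii)] Let $\si$ be a pinching class, of length $\ell(t)=2\pi a(t)$. The two cusps of $h$ at $F_\si$ have coordinates $(y,\theta)$, with $y>0$ on one and $y<0$ on the other, in which $h=y^{-2}dy^2+y^2d\theta^2$. There is a function $\beta(t)$, with $|\beta|\le Ca^{3/2}v$, such that the metric
$$\hat g(t):=\frac{dy^2}{y^2+a(t)^2}+\big(y^2+a(t)^2\big)\big(d\theta-\tau(t,y)\,dy\big)^2,\qquad
\tau(t,y):=\int_t^T\frac{\beta(s)\,ds}{(y^2+a(s)^2)^2},$$
satisfies
\begin{equation}\label{normalform}
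|g(t)-\hat g(t)|_{C^k(\hat g(t))}\le C\cl(t)\exp\Big(-\frac{c}{|y|+\cl(t)^2}\Big)
\end{equation}
whenever $\cl(t)\le c$ and $e^{-c/\cl(t)^2}\le|y|\le c$. Here $c,C>0$ depend only on $k$.
\item[(iii)] Suppose that the length of a pinching class $\si$ satisfies
\begin{equation}\label{cond}
\sup_{0\le s\le t<T}\ \ell(s)^{-5/2}\,e^{-\pi^2/\ell(t)}<\infty.
\end{equation}
Then $F_\si$ is an embedded circle, real analytic with respect to $g(t_0)$ for all $t_0$ close to $T$. Suitably parametrised, the $g(t)$-geodesics in the class $\si$ converge to this circle in every $C^k$, with error $O(\cl(t))$.
\end{enumerate}
\end{thm}

In part (i), the coefficient of $\cl(t)$ stays bounded as $\de\downarrow0$, and the small quantity $\de^{-1/2}\cl(t)$ of \eqref{RTest} appears to the fourth power. Thus $g(t)-h=O(\cl(t))$ on the whole $\cl(t)^{3/2}$-thick part. Neither term in \eqref{rate} can be improved (Remark \ref{sharp}). In part (ii) we have $\sinh\ci=\pi|y|$. So the liquid part is described, without any modification by diffeomorphisms, down to injectivity radius $e^{-c/\cl(t)^2}$ in place of $\cl(t)^2$.

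Condition \eqref{cond} only forbids the collar from reopening very far after it has almost closed. It holds if $\ell(t)\le C\ell(s)^\alpha$ for some $\alpha>0$ and all $s\le t$, and in particular if $\ell$ is eventually monotone. By the convexity of length functions \cite{Wol87}, this covers Weil--Petersson geodesics. When \eqref{cond} holds for every pinching class, we obtain Deligne--Mumford convergence with no subsequence and no diffeomorphisms.

One might hope that \eqref{cond} is unnecessary. In fact the supremum cannot be allowed to diverge, however slowly. Recall that the \emph{inverse limit} of continuous maps $f_n:S^1\to S^1$ is the compact space of sequences $(\theta_n)_{n\ge1}$ with $\theta_n=f_n(\theta_{n+1})$.

\begin{thm}\label{wild}
Let $\gamma\ge3$, let $K$ be any inverse limit of circle maps of degree one, and let $\Omega:(0,\infty)\to[1,\infty)$ satisfy $\Omega(\ell)\to\infty$ as $\ell\downarrow0$. Then there is a horizontal curve of finite length on $M$, with exactly one pinching class, such that
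\begin{equation}\label{weakcond}
\ell(s)^{-5/2}\,e^{-\pi^2/\ell(t)}\le\Omega(\ell(t))\qquad\text{for all }0\le s\le t<T,
\end{equation}
and whose pinching set is homeomorphic to $K$.
\end{thm}

Bing's pseudo-circle \cite{Bing}, which contains no arc, is such an inverse limit; see for example \cite{BO}. We do not determine which other continua can occur, nor do we treat Theorem \ref{wild} in genus two.

The two factors in \eqref{cond} have a simple meaning. Per unit of Weil--Petersson length, a horizontal curve can shear the centre of a collar by an amount $\ell^{-5/2}$, and can push the central geodesic sideways by an amount $e^{-\pi^2/\ell}$, both measured in area coordinates. A shear followed by a push folds the geodesic once the product of the two is large.

Earlier refinements of \cite{RT} concern its constants. Wu \cite{Wu} found an explicit genus-independent Lipschitz bound for $\inj^{1/2}$, and Bridgeman and Wu \cite{BW} proved genus-independent pointwise bounds for holomorphic quadratic differentials. The splitting of such a differential on a collar into a principal part and an exponentially decaying remainder is well known \cite{Wol12,RTZ,BW,GR}, and part (i) follows quickly from it. For the other results we integrate this splitting, by means of an Eichler integral, to an explicit Hamiltonian equation for the motion of points through the collar. The proof of Theorem \ref{wild} is in the spirit of Handel's construction \cite{Handel} and Brown's approximation theorem \cite{Brown}. It uses a saturation argument from control theory \cite{DN}; see \cite{BT,KPS} for stronger density results on compositions of shears.

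\section{Collar coordinates along horizontal curves}\label{sect:collar}

In this section we determine how a fixed point of $M$ moves relative to the collar around a short geodesic. The equation of motion is given in Lemma \ref{motion}, and its terms are estimated in Lemma \ref{estimates}.

For $a>0$ and $(y,\theta)\in\R\times S^1$, set
$$\rho=(y^2+a^2)^{1/2},\qquad \xi=\frac1a\arctan\frac ya,\qquad z=\xi+i\theta,\qquad
G_a=\rho^{-2}dy^2+\rho^2d\theta^2=\rho^2|dz|^2.$$
The area form of $G_a$ is $dy\wedge d\theta$ for every $a$. The function
$$D(y,a):=\int_{|y|}^\infty\frac{dw}{w^2+a^2}=\frac{\pi}{2a}-|\xi|=\frac1a\arcsin\frac a\rho$$
decreases in both $|y|$ and $a$, and satisfies
\begin{equation}\label{Dbound}
D\ge\frac1\rho,\qquad D\ge\frac\pi{2a}-\frac{|y|}{a^2}.
\end{equation}

Let $g(t)$ be a horizontal curve, and let $\si_t:S^1\to M$ be a smooth family of simple closed $g(t)$-geodesics of constant speed $a=a(t)\le\frac1{10}$. After a time-dependent rotation of $S^1$, we may and always do assume that
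\begin{equation}\label{gauge}
\int_{S^1}g(\pt\si_t,\partial_\theta\si_t)\,d\theta=0.
\end{equation}
Lemma \ref{collar} gives oriented charts $E_t:\{|y|<\frac14\}\to M$ with $E_t(0,\cdot)=\si_t$ and $E_t^*g(t)=G_{a(t)}$. Define the vector field $X=X_t$ by $\pt E_t+dE_t(X)=0$. The coordinates $(y_t,\theta_t)=E_t^{-1}(x)$ of a fixed point $x\in M$ then follow the flow of $X$. We expand
$$E_t^*\pt g=\re(\phi\,dz^2),\qquad \phi=\sum_{n\in\Z}b_ne^{nz},$$
and write $X_H=H_y\partial_\theta-H_\theta\partial_y$ for the Hamiltonian vector field of a function $H$.

\begin{lemma}\label{motion}
We have $2a\dot a=-\re b_0$ and $X=\beta\chi\,\partial_\theta+X_H$, where
\begin{equation}\label{H}
\beta=-\im b_0,\qquad \chi=\int_0^y\frac{dw}{(w^2+a^2)^2},\qquad
H=-\frac12\im\sum_{n\ne0}\frac{n+y}{n(n^2+a^2)}\,b_ne^{nz}.
\end{equation}
\end{lemma}

\begin{lemma}\label{estimates}
With constants depending only on the number of derivatives, we have
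\begin{equation}\label{bn}
|b_0|\le Ca^{3/2}v,\qquad |b_n|\le Ce^{-|n|(\frac\pi{2a}-5)}v\quad(n\ne0),
\end{equation}
and on $\{|y|\le\frac1{10}\}$,
\begin{equation}\label{Hest}
|\partial_y^j\partial_\theta^lH|\le C\rho^{-2j}e^{-D}v,\qquad |\pt g|_{C^k(g(t))}\le C(1+a^{3/2}\rho^{-2})v.
\end{equation}
The components $X^y,X^\theta$ of $X$ extend holomorphically to the region $\{|y|\le a^2,\ |\im\theta|\le2\}$ in $\C\times\C/2\pi\Z$, where they satisfy
\begin{equation}\label{complex}
|X^y|\le Ce^{-\pi/(2a)}v,\qquad |X^\theta|\le C(1+a^{-5/2}|y|)v.
\end{equation}
\end{lemma}

In particular, there is a universal constant $C_0$ such that, while $a\le\frac1{10}$ and $|y_t|\le\frac1{10}$,
\begin{equation}\label{C0}
\Big|\frac d{dt}\sqrt a\Big|\le C_0v,\qquad |\dot y_t|\le C_0e^{-D}v\le C_0v.
\end{equation}

\begin{proof}[Proof of Lemma \ref{motion}]
The first variation of length along $\si_t$ gives $2\pi\dot a=-\frac1{2a}\int_{S^1}\re\phi\,d\theta$, which is the first claim. Now differentiate $E_t^*g(t)=G_{a(t)}$ in time. Since $\partial_aG_a=-2a\re(dz^2)$, the Lie derivative of $G_a$ along $X$ is
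$$L_XG_a=\re\big((\phi+2a\dot a)dz^2\big)=\re(-i\beta\,dz^2)+\re\big((\phi-b_0)dz^2\big).$$
The first term on the right is $2\beta\,d\xi\,d\theta$, which is the Lie derivative of $G_a$ along $\beta\chi\partial_\theta$.

For any real function $H$, the field $X_H$ preserves area and $X_H(\bar z)=-2i\rho^{-2}H_z$. Hence
$$L_{X_H}G_a=\re\big(-4i\rho^2\partial_z(\rho^{-2}H_z)\,dz^2\big).$$
Suppose that $H=2\re(f'+yf)$ with $f$ holomorphic. Using $y_z=\frac12\rho^2$ and $(\log\rho^2)_z=y$, we find that $\rho^{-2}H_z=\rho^{-2}(f''+yf')+\frac12(f+\bar f)$, and then that
$$\rho^2\partial_z(\rho^{-2}H_z)=f'''+(\rho^2-y^2)f'=f'''+a^2f'.$$
The function $H$ in \eqref{H} arises from $f=\frac i4\sum_{n\neq0}\frac{b_ne^{nz}}{n(n^2+a^2)}$, for which $f'''+a^2f'=\frac i4(\phi-b_0)$. Thus $L_{X_H}G_a=\re((\phi-b_0)dz^2)$.

It follows that $X-\beta\chi\partial_\theta-X_H$ is a Killing field. Its lift to the hyperbolic plane is invariant under the deck translation, so it is a constant multiple of $\partial_\theta$. The constant is zero, because both $X^\theta(0,\cdot)$ and $H_y(0,\cdot)$ have mean zero, the former by \eqref{gauge}.
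\end{proof}

\begin{proof}[Proof of Lemma \ref{estimates}]
By Parseval's identity,
$$v^2\ge4\pi\sum_n|b_n|^2\int_{-1/4}^{1/4}e^{2n\xi}\rho^{-4}\,dy.$$
For $n=0$ the integral is at least $\frac12a^{-3}$. For $n\ne0$ we keep only an interval where $\frac15\le|y|\le\frac14$ and $n\xi>0$. There $\rho\le1$ and $D\le5$, so $|\xi|\ge\frac\pi{2a}-5$. This proves \eqref{bn}.

On $\{|y|\le\frac1{10}\}$ we have $D\ge1/\rho>7$ and $|b_ne^{nz}|\le Ce^{-|n|(D-5)}v$ for $n\neq0$. Hence $\sum_{n\ne0}|n|^l|b_ne^{nz}|\le Ce^{-D}v$ for each $l$. As $|\partial_y^j\xi|\le C\rho^{-2j}$ for $j\ge1$, the bound on $H$ follows. Differentiating along the orthonormal frame $\rho\partial_y,\rho^{-1}\partial_\theta$, we also find that $|dz^2|_{C^k}\le C\rho^{-2}$ and $|e^{nz}dz^2|_{C^k}\le C|n|^k\rho^{-2-k}|e^{nz}|$ for $n\neq0$. Since $\rho^{-2-k}e^{-1/\rho}$ is bounded, this completes \eqref{Hest}.

Finally, $H$ is a sum of terms containing $e^{n(\xi\pm i\theta)}$. For complex $y$ with $|y|\le a^2$, the functions $\xi$ and $\chi$ are holomorphic, with $|\xi|\le2$, $|\xi_y|\le2a^{-2}$ and $|\chi|\le2a^{-4}|y|$. If also $|\im\theta|\le2$, then \eqref{bn} shows that the series converges, with $|H_\theta|+a^2|H_y|\le Ce^{-\pi/(2a)}v$. This gives \eqref{complex}.
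\end{proof}

\section{Convergence of horizontal curves near the pinching set}

The purpose of this section is to prove Theorem \ref{main}. Throughout, $g(t)$ is a horizontal curve of finite length. We begin by locating the pinching set in the charts $E_t$.

\begin{lemma}\label{locate}
Let $\si$ be a pinching class, and let $C_0\cl(t_0)\le\frac1{40}$. Then $a(t)\le C_0^2\cl(t)^2$ on $[t_0,T)$. On $N:=E_{t_0}(\{|y|<\frac1{20}\})$ the functions $y_t$ converge uniformly to a function $y_T$ with $\sinh\ci=\pi|y_T|$. The set $F_\si:=F\cap N$ is the intersection of the shrinking annuli
$$A_t:=E_t(\{|y|\le C_0\cl(t)\}),\qquad t\in[t_0,T),$$
and with $a^*(t):=\sup_{[t,T)}a$ we have
\begin{equation}\label{thin}
|y_t|\le Ce^{-\pi/(2a^*(t))}\cl(t)\qquad\text{on }F_\si.
\end{equation}
The sets $F_\si$ have measure zero and are exactly the components of $F$.
\end{lemma}

\begin{proof}
The bound on $a$ follows by integrating \eqref{C0} backwards from $T$. Also by \eqref{C0}, a trajectory that meets $\{|y|\le\frac1{20}\}$ at some time stays in $\{|y|<\frac1{10}\}$ throughout $[t_0,T)$, and satisfies $|y_s-y_t|\le C_0|\cl(s)-\cl(t)|$. This gives the uniform convergence, the nesting of the $A_t$, and the identity $\{y_T=0\}=\bigcap_tA_t$. The formula for $\ci$ is the limit of \eqref{injformula}.

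Thus $F_\si$ is compact, connected and open in $F$, so it is a component. Since $\pt g$ is trace-free, the area form of $g(t)$ is independent of $t$. The area $4\pi C_0\cl(t)$ of $A_t$ tends to zero, so $F_\si$ has measure zero.

Conversely, let $x\in F$. For $t$ close to $T$, Lemma \ref{collar} places $x$ in a collar, at a point where $\rho\to0$ as $t\uparrow T$. Collars are disjoint and vary continuously, so the class $\si$ of this collar is independent of $t$. Hence $\si$ pinches and $x\in F_\si$. Disjointness also shows that different classes give different components.

To see \eqref{thin}, fix $t$ and follow a point of $F_\si$ backwards from $T$ to $t$. As long as $|y|\le a^*(t)^2$, the monotonicity of $D$ and \eqref{Dbound} give $D\ge\frac\pi{2a^*(t)}-1$. Then \eqref{C0} gives $|y|\le eC_0\cl(t)e^{-\pi/(2a^*(t))}<a^*(t)^2$, so the bound persists up to time $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
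Let $x$ lie in either of the thick parts in \eqref{RTest}. By Lemma \ref{RTlemma}(a), we have $\inj_{g(t')}(x)\ge\de/4$ for all $t'\in[t_0,T)$. By parts (b) and (c) of that lemma, the norms $|\cdot|_{C^k(g(t'))}$ at $x$ are then uniformly equivalent to each other and to $|\cdot|_{C^k(h)}$. It is therefore enough to show that
\begin{equation}\label{pointwise}
|\pt g|_{C^k(g(t'))}(x)\le C\big(\ep^{-1/2}+\de^{-2}\cl(t)^3\big)v(t')\qquad\text{for }t'\in[t,T),
\end{equation}
and to integrate.

Suppose that at time $t'$ the point $x$ does not lie in the part $\{|y|\le\frac1{10}\}$ of a collar with $a\le\frac1{20}$. Then its injectivity radius is bounded below by a universal constant, and \eqref{pointwise} follows from Lemma \ref{RTlemma}(b). Otherwise \eqref{Hest} applies, and $\rho\ge\de/C$ by \eqref{injformula}. If $\sqrt{a(t')}\le4C_0\cl(t)$, then $a^{3/2}\rho^{-2}\le C\de^{-2}\cl(t)^3$, as required.

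In the remaining case, \eqref{C0} keeps $\sqrt a$ between $\frac34\sqrt{a(t')}$ and $\frac54\sqrt{a(t')}$ on $[t',T)$. By the uniform convergence of the injectivity radius, the corresponding geodesics eventually stay in a compact subset of $\cu$. They subconverge to a closed geodesic of $h$, so $\sys(h)\le Ca(t')\le C\rho$. Hence $a^{3/2}\rho^{-2}\le\rho^{-1/2}\le C\ep^{-1/2}$.
\end{proof}

For part (ii), we remove the term $\beta\chi\partial_\theta$ from the equation of motion by a change of coordinates. The cost is a power of $|y|$, which the exponential decay of $H$ can absorb.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\beta$ be as in Lemma \ref{motion}, so that $|\beta|\le Ca^{3/2}v$ by \eqref{bn}. Fix $t$ and $y_0$ with $\cl(t)\le c$ and $e^{-c/\cl(t)^2}\le|y_0|\le c$. Set
$$r=|y_0|+\cl(t)^2,\qquad B=\{|y-y_0|\le|y_0|/2\}\times S^1.$$
On $B$, at all times $s\in[t,T)$, we have $|y_0|/2\le\rho\le C_1r$ with $C_1$ universal. Below, $C$ and $m\ge1$ depend only on $k$. Since $r\log(1/|y_0|)\le c\log(1/c)+c$, we can choose $c=c(k)\le1/(4C_1)$ so small that
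\begin{equation}\label{absorb}
|y_0|^{-m}\le e^{1/(4C_1r)}.
\end{equation}

Choose $\psi_t(y)$ with $\psi_t'=-\tau(t,\cdot)$, and extend it to $s\in[t,T)$ by $\partial_s\psi_s=\beta\chi$. Then $\psi_s'=-\tau(s,\cdot)$ for all $s$. Define
$$S_s(y,\theta)=(y,\theta+\psi_s(y)),\qquad\tilde E_s=E_s\circ S_s,$$
so that $\tilde E_s^*g(s)=\hat g(s)$ on $B$. The map $S_s$ preserves $dy\wedge d\theta$. By Lemma \ref{motion}, points therefore move in the charts $\tilde E_s$ with velocity $X_{H\circ S_s}$.

On $B$, the function $\tau$ and its first $k+2$ derivatives in $y$ are bounded by $C|y_0|^{-m}$. By \eqref{Hest}, \eqref{Dbound} and \eqref{absorb}, we have, in the Euclidean norm,
$$\int_t^T\|H\circ S_s\|_{C^{k+3}(B)}\,ds\le C|y_0|^{-m}e^{-1/(C_1r)}\cl(t)\le C\mu,\qquad \mu:=e^{-1/(2C_1r)}\cl(t)\le c|y_0|.$$
If $c$ is small, every trajectory that meets the middle half of $B$ thus stays in $B$ throughout $[t,T)$. On that middle half, the flow $P_s$ from time $t$ to time $s$ converges as $s\uparrow T$ to an embedding $P$, and $P$ and $P^{-1}$ are within $C\mu$ of the identity in $C^{k+1}$. The convergence is smooth, since all derivatives of $H\circ S_s$ on $B$ are integrable in time.

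From $\tilde E_t=\tilde E_s\circ P_s$ we obtain $\tilde E_t^*g(s)=P_s^*\hat g(s)$. As $s\uparrow T$, the metrics $\hat g(s)$ converge to $G_0=y^{-2}dy^2+y^2d\theta^2$. Hence the chart $\tilde E_T:=\tilde E_t\circ P^{-1}$ satisfies
$$\tilde E_T^*h=G_0,\qquad y_T\circ\tilde E_T=y,\qquad\tilde E_T^*g(t)=(P^{-1})^*\hat g(t),$$
and its image is a neighbourhood of the whole level set $\{y_T=y_0\}$.

For each small $y_0\ne0$ this construction applies once $t$ is close to $T$. The form $d\theta$ is determined by $h$, $y_T$ and the orientation. So these charts patch together, after rotations in $\theta$, to the required coordinates on the two cusps. Rotations do not affect $\hat g(t)$.

Finally, the coefficients of $\hat g(t)$ and of its inverse, with their first $k+1$ derivatives, are bounded on $B$ by $C|y_0|^{-m}$. After enlarging $m$, we conclude that on $\{y=y_0\}$,
$$|(P^{-1})^*\hat g(t)-\hat g(t)|_{C^k(\hat g(t))}\le C|y_0|^{-m}\mu\le Ce^{-1/(4C_1r)}\cl(t).$$
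This gives \eqref{normalform}.
\end{proof}

For part (iii), we pull a thin complex neighbourhood of $\si_t$ back to a fixed time. Condition \eqref{cond} keeps it thin enough for the shear to be harmless.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By \eqref{cond}, there is $Q\ge1$ such that
\begin{equation}\label{Q}
e^{-\pi/(2a(t))}\le Q\,a(s)^{5/2}\qquad\text{for }s\le t.
\end{equation}
Take any $t_0$ for which $Q\cl(t_0)$ is below a small universal constant. For $t\ge t_0$ set
$$\eta_t=\min_{[t_0,t]}a^{5/2},\qquad \mathcal D_t=\{|y|<\eta_t,\ |\im\theta|<1\}\subset\C\times\C/2\pi\Z.$$
Starting from a point of $\mathcal D_t$ at time $t$, we flow the holomorphic extension of $X$ backwards. As long as the solution remains in the region where \eqref{complex} holds, \eqref{Q} gives
$$|y(s)|\le\eta_t+C\int_s^te^{-\pi/(2a)}v\le\big(1+CQ\cl(t_0)\big)a(s)^{5/2}\le2a(s)^{5/2}<a(s)^2.$$
Then \eqref{complex} gives $|\dot\theta|\le Cv$, so $|\im\theta|\le\frac32$. Hence the solution exists down to time $t_0$. We obtain a holomorphic map $\varphi_t$ on $\mathcal D_t$ with
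$$|\varphi_t-\mathrm{id}|\le C\cl(t_0),\qquad \pt\varphi_t=-d\varphi_t(X_t),$$
and with $E_t=E_{t_0}\circ\varphi_t$ at real points. By the Cauchy estimates,
\begin{equation}\label{cauchy}
|\partial_y\varphi_t|\le C/\eta_t,\qquad|\partial_\theta\varphi_t|\le C\qquad\text{on }\{|y|\le\eta_t/2,\ |\im\theta|\le\tfrac12\}.
\end{equation}

At $y=0$ we have $|X_t^y|\le CQ\eta_tv$ and $|X_t^\theta|\le Cv$. So $\Gamma_t:=\varphi_t(0,\cdot)$ satisfies $|\pt\Gamma_t|\le CQv$ on the strip $|\im\theta|\le\frac12$. It converges there to a holomorphic map $\Gamma$, with error at most $CQ\cl(t)$. The second component of $\Gamma$ is uniformly close to the identity on the strip, and hence $C^1$-close to it on $S^1$. Therefore $\si_T:=E_{t_0}\circ\Gamma|_{S^1}$ is a real analytic embedding, and $\si_t=E_{t_0}\circ\Gamma_t$ converges to it in every $C^k$ at the stated rate.

Since $\si_t(S^1)\subset A_t$, the image of $\si_T$ lies in $F_\si$. Conversely, let $x\in F_\si$. By \eqref{thin} and \eqref{Q},
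$$|y_t(x)|\le CQ\eta_t\cl(t)\le\eta_t/2.$$
By \eqref{cauchy}, the point $E_{t_0}^{-1}(x)=\varphi_t(y_t,\theta_t)$ is thus within $CQ\cl(t)$ of $\Gamma_t(\theta_t)$. Letting $t\uparrow T$, we find that $x\in\si_T(S^1)$.
\end{proof}

\section{Horizontal curves with prescribed pinching set}

In this section we prove Theorem \ref{wild}. The main step is Lemma \ref{step}, which folds the central geodesic in any prescribed pattern at an arbitrarily small cost in length.

Let $\gamma\ge3$, and fix a nonseparating class $\si$. For a hyperbolic metric with a constant speed parametrisation of its geodesic in this class, the coefficients $b_n$ of Section \ref{sect:collar} are complex linear functionals on holomorphic quadratic differentials. We first show that the bounds \eqref{bn} are attained for $|n|\le1$.

\begin{lemma}\label{dual}
There are $a_1\in(0,\frac1{10})$ and $C$, depending only on $\gamma$, with the following property. Suppose that $a\le a_1$ and that all simple closed geodesics other than $\si$ have length at least $\frac14$. Then $(b_{-1},b_0,b_1)$ is surjective onto $\C^3$. The holomorphic quadratic differentials of least norm with
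$$b_0(\Psi_0)=1\qquad\text{and}\qquad(b_{-1},b_0,b_1)(\Psi_1)=(0,0,1)$$
satisfy $\|\Psi_0\|_{L^2}\le Ca^{-3/2}$ and $\|\Psi_1\|_{L^2}\le Ce^{\pi/(2a)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{motion}, the derivative of $\ell$ in the direction $\re\Psi$ is $-\pi\re b_0(\Psi)/a$. The bound on $\Psi_0$ therefore follows from Riera's inequality $\|\nabla\ell\|_{WP}^2\ge\frac2\pi\ell$ \cite{Riera}.

Suppose that the other claims fail along a sequence of such metrics $g_i$ with $a\to0$. By Theorem \ref{DM}, a subsequence converges to a surface $\Sigma$ of genus $\gamma-1\ge2$ with two punctures $p_\pm$. After taking a further subsequence, the collar charts converge on $\{0<\pm y<\frac14\}$ to isometric charts of the two cusps. The holomorphic functions $w_\pm=e^{\pm z-\pi/(2a)}$, of modulus $e^{-D}$ on these regions, converge to holomorphic coordinates $e^{-1/|y|\pm i\theta}$ centred at $p_\pm$.

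Now $dz^2=w_\pm^{-2}dw_\pm^2$, so $e^{\pi/(2a)}b_{\pm1}$ is the Laurent coefficient of $w_\pm^{-1}dw_\pm^2$. It is given by an integral over the circle $\{y=\pm\frac1{10}\}$, and so it passes to the limit under smooth local convergence.

By Riemann--Roch, the quadratic differentials on $\Sigma$ with at most simple poles at $p_\pm$ form a space of dimension $3\gamma-4$, and those without poles form a subspace of dimension $3\gamma-6$. The two polar coefficients can thus be prescribed freely. By the last part of Theorem \ref{DM}, there are $L^2$-bounded differentials on $(M,g_i)$, with $b_0=0$, for which $e^{\pi/(2a)}(b_{-1},b_1)$ tends to $(1,0)$ and to $(0,1)$ respectively. Their linear combinations, together with $\Psi_0$, give surjectivity and the bound on $\Psi_1$. This is a contradiction.
\end{proof}

We construct horizontal curves by solving
\begin{equation}\label{control}
\pt g=\re(\zeta_0\Psi_0+\zeta_1\Psi_1)
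\end{equation}
together with \eqref{gauge}, for chosen complex functions $\zeta_0(t),\zeta_1(t)$. Modulo diffeomorphisms isotopic to the identity, pairs consisting of a metric and a parametrised geodesic form a circle bundle over Teichm\"uller space. On this bundle, \eqref{control} and \eqref{gauge} define a smooth ordinary differential equation. Its solutions lift to horizontal curves, as explained in \cite[Section 1]{RT}.

We start from a metric in which $a<a_1$ is small and $\si$ belongs to a pants decomposition whose other curves have length $\frac12$. By the collar lemma, all simple closed geodesics other than $\si$ then have length at least $\frac12$. By \eqref{C0}, there is a universal $L_0\le1/(40C_0)$ such that they remain longer than $\frac14$ along any curve of length at most $L_0$. A solution of length less than $L_0$ can be continued as long as $a$ stays in a compact subset of $(0,a_1)$, by the case $F=\emptyset$ of Theorem \ref{RTthm}.

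We use three kinds of \emph{move}.
\begin{itemize}
\item A \emph{stretch} changes $a$ monotonically from $a'$ to $a''$, using $\zeta_0=-2a\dot a$ and $\zeta_1=0$. It has $\beta=0$ and length at most $C|\sqrt{a'}-\sqrt{a''}|$.
\item A \emph{twist} has $\zeta_0=-i\beta$ constant and $\zeta_1=0$, for unit time. It keeps $a$ fixed and has length at most $C|\beta|a^{-3/2}$.
\item A \emph{kick} has $\zeta_0=0$ and $\zeta_1$ constant, for unit time. It keeps $a$ fixed, and has $\beta=0$ and length at most $C|\zeta_1|e^{\pi/(2a)}$.
\end{itemize}
A stretch with $a''=0$ is called a \emph{descent}. Along a descent, $X=X_H$ has Euclidean $C^1$ norm at most $Cv$ on $\{|y|\le\frac1{10}\}$, by \eqref{Hest}. Its flows are thus uniformly bi-Lipschitz and converge. So the charts $E_t$ converge uniformly on $\{|y|\le\frac1{20}\}$ to an embedding $\hat E$, which we call the \emph{terminal chart}.

After rescaling $y$, twists and kicks will approximate the following maps of $\R\times S^1$:
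$$\ct_p(Y,\theta)=(Y,\theta+pY),\qquad\ck_u(Y,\theta)=(Y+u(\theta),\theta).$$
A \emph{word} is a finite composition of maps $\ct_p$ with $p\in\R$, and maps $\ck_u$ with $u=\re(qe^{i\theta})$, $q\in\C$. We call a circle map $f(\theta)=\theta+u(\theta)$ \emph{centred} if $u:S^1\to\R$ is continuous and has mean zero.

\begin{lemma}\label{words}
Every centred map is a uniform limit of maps of the form $\theta\mapsto\mathrm{pr}_2W(0,\theta)$, where $W$ is a word and $\mathrm{pr}_2$ is the projection to $S^1$.
\end{lemma}

\begin{proof}
The set $\mathcal W$ of locally uniform limits of words is closed under composition and under locally uniform limits. Let $V$ be the vector space of those trigonometric polynomials $u$ for which $\ck_{\alpha u}\in\mathcal W$ for all $\alpha\in\R$. If $u\in V$, then Taylor expansion gives
$$\ck_{-nu}\circ\ct_{\pm n^{-2}}\circ\ck_{nu}\to\ck_{\mp uu'}\qquad\text{locally uniformly as }n\to\infty.$$
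Applying this to all multiples of $u$ shows that $uu'\in V$. By polarisation, $(uw)'\in V$ for all $u,w\in V$.

Since $V$ contains $\cos\theta$ and $\sin\theta$, the addition formulae show inductively that it contains all trigonometric polynomials $u$ of mean zero. For such $u$ we have $\ct_1\circ\ck_u\in\mathcal W$ and $\mathrm{pr}_2(\ct_1\circ\ck_u)(0,\theta)=\theta+u(\theta)$. These maps are dense among centred maps.
\end{proof}

Fix $\Omega$ as in Theorem \ref{wild}, and fix a distance function $d$ on $M$. A \emph{chain} is a finite concatenation of moves that has length less than $L_0$, satisfies \eqref{weakcond}, and ends with a descent along which $\ell(t)=\min_{s\le t}\ell(s)$. Along such a descent \eqref{weakcond} is automatic, because $\ell^{-5/2}e^{-\pi^2/\ell}\le1$. In particular, a single descent from our initial metric is a chain.

\begin{lemma}\label{step}
Let a chain with terminal chart $\hat E$, a centred map $f$ and a number $\la>0$ be given. Then there is a second chain that agrees with the first up to a time $t'$, has length at most $\la$ after $t'$, and has a terminal chart $\hat E'$ with
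$$d\big(\hat E'(0,\theta),\hat E(0,f(\theta))\big)\le\la\qquad\text{for all }\theta\in S^1.$$
The time $t'$ can be chosen arbitrarily late in the descent of the first chain.
\end{lemma}

\begin{proof}
By Lemma \ref{words}, there is a word $W=W_1\circ\dots\circ W_m$ such that $\hat E(0,\mathrm{pr}_2W(0,\theta))$ is within $\la/2$ of $\hat E(0,f(\theta))$ for all $\theta$. We use two small parameters, first fixing $\epsilon\in(0,1)$ and then letting $A\downarrow0$. Set
$$\eta=\epsilon e^{-\pi/(2A)},\qquad\underline a=(\epsilon\eta)^{2/5}.$$
As $A\downarrow0$, we have $\underline a/A\to0$ and $\eta/\underline a\to0$.

Follow the given descent until the time $t'$ at which $a=\underline a$. Then, for $j=1,\dots,m$ in turn, proceed as follows.
\begin{itemize}
\item If $W_j=\ct_p$, perform a twist with $\beta=-p\,\underline a^4/\eta$.
\item If $W_j=\ck_u$ with $u=\re(qe^{i\theta})$, stretch to $a=A$, perform a kick with $\zeta_1=-2q\eta$, and stretch back to $a=\underline a$.
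\end{itemize}
Finish with a descent. The twists and kicks have length at most $C|p|\epsilon$ and $C|q|\epsilon$ respectively. So the length after $t'$ is at most $C_W(\epsilon+\sqrt A)$, with $C_W$ independent of $\epsilon$ and $A$. We fix $\epsilon$ so that, for small $A$, this is less than $\la$ and the total length is less than $L_0$.

At a time $t$ between $t'$ and the final descent, we have $a(t)\le A$ and $a(s)\ge\underline a$ for all $s\le t$. Hence
$$\ell(s)^{-5/2}e^{-\pi^2/\ell(t)}\le\underline a^{-5/2}e^{-\pi/(2A)}=\epsilon^{-2}\le\Omega(\ell(t))$$
once $A$ is small. The new curve is therefore a chain.

We now examine $X$ in the coordinates $Y=y/\eta$ and $\theta$, on a fixed set $\{|Y|\le R\}$, as $A\downarrow0$. In every move we have $\rho\le2A$, so $|H_y|\le C\rho^{-2}e^{-1/\rho}v=o(1)v$. The remaining terms behave as follows.

In a stretch, including the final descent, we have $\beta=0$ and $D\ge D(y,A)\ge\frac\pi{2A}-1$. Thus $|\dot Y|\le Cv/\epsilon$. The time integral of this bound is at most $C\sqrt A/\epsilon$, which tends to zero.

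In a twist we have $\rho\le2\underline a$, so $|\dot Y|\le Ce^{-1/(2\underline a)}\underline a^{-5/2}v\to0$. Moreover $\beta\chi\to-pY$, because $y/\underline a\to0$.

In a kick we have $\beta=0$, $b_{-1}=0$, $b_1=-2q\eta$ and $\xi\to0$. By \eqref{H} and \eqref{bn},
$$\dot Y=-\frac{H_\theta}{\eta}=-\frac{1+y}{1+A^2}\re(qe^{z})+O\big(e^{-\pi/A}v/\eta\big)\to-u(\theta).$$

By Gronwall's inequality, the backward flows of these moves converge locally uniformly to the identity, to $\ct_p$ and to $\ck_u$ respectively. The backward flow from $t_2$ to $t_1$ is $E_{t_1}^{-1}\circ E_{t_2}$. Composing, we obtain
$$\hat E'(0,\theta)=E_{t'}\big(\eta Y_A(\theta),\theta_A(\theta)\big),\qquad\text{where }(Y_A,\theta_A)\to W(0,\cdot)\text{ uniformly}.$$
As $A\downarrow0$, we also have $\eta\to0$ and $E_{t'}\to\hat E$, since $t'$ tends to the end of the given descent. Hence $\hat E'(0,\theta)\to\hat E(0,\mathrm{pr}_2W(0,\theta))$ uniformly, and it suffices to take $A$ small.
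\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
Let $K$ be the inverse limit of the degree one maps $f_n$. Rotating the circles one after another, we may assume that each $f_n$ is centred. The projections $\pi_n:K\to S^1$ are surjective and satisfy $\pi_n=f_n\circ\pi_{n+1}$. We give $K$ the metric $d_K(p,q)=\sum_n2^{-n}d_{S^1}(\pi_np,\pi_nq)$. Then $\pi_np\ne\pi_nq$ whenever $d_K(p,q)\ge2^{2-n}$.

We construct a sequence of chains, the first being a single descent, and we set $\la_0=L_0$. Suppose that the $n$th chain has been constructed, with terminal chart $\hat E_n$, and define
$$e_n:K\to M,\qquad e_n(p)=\hat E_n(0,\pi_np).$$
By compactness, we can choose $\la_n\in(0,\la_{n-1}/2]$ so small that
\begin{align}
d(e_n(p),e_n(q))&\ge5\la_n&&\text{if }d_K(p,q)\ge2^{2-n},\label{sep}\\
d(\hat E_n(y,\theta),\hat E_n(0,\theta))&\le1/n&&\text{if }|y|\le2C_0\la_n.\label{narrow}
\end{align}
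Apply Lemma \ref{step} with $f_n$ and $\la_n$ to obtain the next chain. We take the branching time $t_n$ so late that $\ell(t_n)\le1/n$ and $E_{t_n}$ is uniformly within $1/n$ of $\hat E_n$.

The initial segments of these chains, up to the times $t_n$, fit together to form a curve of length at most $L_0$ that satisfies \eqref{weakcond}. We reparametrise each move to be stationary near its endpoints, and so obtain a smooth horizontal curve on an interval $[0,T)$. By \eqref{C0} the class $\si$ pinches, and by the choice of $L_0$ no other class does. Moreover, $\cl(t_n)\le\sum_{j\ge n}\la_j\le2\la_n$.

By construction, $d(e_{n+1},e_n)\le\la_n$. So $e_n$ converges uniformly to a continuous map $e$, with $d(e,e_n)\le2\la_n$. By \eqref{sep}, the map $e$ is injective, and hence a homeomorphism onto $e(K)$.

It remains to identify $e(K)$ with $F$. By \eqref{narrow} and the choice of $t_n$, the annulus $A_{t_n}$ of Lemma \ref{locate} is within Hausdorff distance $2/n$ of $\hat E_n(\{0\}\times S^1)=e_n(K)$. These annuli shrink to $F$, while $e_n(K)\to e(K)$. Thus $F=e(K)$.
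\end{proof}

\begin{rmk}\label{sharp}
Stretches also show that \eqref{rate} is sharp. Along a descent we have $\beta=0$, and $a(t)$ is comparable to $\cl(t)^2$. Then $\hat g(t)=G_{a(t)}$ and $|G_a-G_0|_{G_0}\ge a^2/y^2$. Applying \eqref{normalform} where $\pi|y|=\sinh\de$, we find that
$$\|g(t)-h\|_{C^0(\de\thick(\cu,h),h)}\ge c\,\de^{-2}\cl(t)^4-C\cl(t)$$
for all small $\de>(2K_0\cl(t))^2$. So the second term of \eqref{rate} is attained in the range where it dominates.

Next, consider a stretch that ends at a value $a''>0$ with nonzero speed. Then $\sys(h)=2\pi a''$ if $a''$ is small. On the central geodesic, $\sup|\pt g|\ge|b_0|a^{-2}\ge c\,a^{-1/2}v$. Hence the left-hand side of \eqref{RTest} is at least $c\,\ep^{-1/2}\cl(t)$ for $\de\le\pi a''$ and $t$ close to $T$.
\end{rmk}

\appendix
\section{Appendix}

We record the known results used above, in the notation of Section \ref{sect:collar}.

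\begin{lemma}[{The collar lemma, \cite[Theorems 4.1.1 and 4.1.6]{Buser}}]\label{collar}
Let $\si:S^1\to M$ be a simple closed geodesic of constant speed $a$ in a closed oriented hyperbolic surface, with unit normal $\nu$. Then
$$E(y,\theta)=\exp_{\si(\theta)}\big(\arsinh(y/a)\,\nu\big)$$
is an isometric embedding of $(\{|y|<a/\sinh(\pi a)\},G_a)$. The images for geodesics of length $2\pi a\le2\arsinh(1)$ are pairwise disjoint. Outside them $\inj\geq\arsinh(1)$, and inside them
\begin{equation}\label{injformula}
\sinh(\inj)=\frac{\sinh(\pi a)}{a}\,\rho.
\end{equation}
\end{lemma}

\begin{thm}[{Deligne--Mumford compactness \cite{Hummel}, and \cite[Lemma 2.4]{RTZ}}]\label{DM}
Let $g_i$ be hyperbolic metrics on $M$. After passing to a subsequence, there are a complete hyperbolic surface $(\Sigma,g_\infty)$ of finite area, collections of disjoint simple closed $g_i$-geodesics with lengths tending to zero, and diffeomorphisms $f_i$ from $\Sigma$ to the complements of these geodesics, such that $f_i^*g_i\to g_\infty$ smoothly locally. Each collapsing geodesic gives rise to two cusps.

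Moreover, every holomorphic quadratic differential on $\Sigma$ with at most simple poles at the punctures is the smooth local limit of $f_i^*\Theta_i$, where the $\Theta_i$ are holomorphic quadratic differentials on $(M,g_i)$, bounded in $L^2$, with $b_0(\Theta_i)=0$ on each collapsing collar.
\end{thm}

\begin{lemma}[{\cite[Lemmata 2.1, 2.2, 2.6 and 3.3]{RT}}]\label{RTlemma}
Along a horizontal curve, the following hold at each $x\in M$, for $s_1,s_2\in[0,T)$, with $C$ depending only on $k$ and $\gamma$.
\begin{enumerate}
\item[(a)] $\big|\inj_{g(s_1)}^{1/2}-\inj_{g(s_2)}^{1/2}\big|\le K_0\big|\int_{s_1}^{s_2}v\,dt\big|$.
\item[(b)] $|\pt g|_{C^k(g(t))}\le C\inj_{g(t)}^{-1/2}v(t)$.
\item[(c)] $|S|_{C^k(g(s_1))}\le|S|_{C^k(g(s_2))}\exp\big(C\big|\int_{s_1}^{s_2}|\pt g|_{C^k(g(t))}\,dt\big|\big)$ for every $2$-tensor $S$.
\end{enumerate}
\end{lemma}

\begin{thebibliography}{99}
\bibitem{BT} P. Berger and D. Turaev, \emph{Generators of groups of Hamiltonian maps.} arXiv:2210.14710.
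\bibitem{Bing} R. H. Bing, \emph{Concerning hereditarily indecomposable continua.} Pacific J. Math. 1 (1951), 43--51.
\bibitem{BO} J. P. Boro\'nski and P. Oprocha, \emph{Rotational chaos and strange attractors on the 2-torus.} Math. Z. 279 (2015), 689--702.
\bibitem{BW} M. Bridgeman and Y. Wu, \emph{Uniform bounds on harmonic Beltrami differentials and Weil--Petersson curvatures.} J. Reine Angew. Math. 770 (2021), 159--181.
\bibitem{Brown} M. Brown, \emph{Some applications of an approximation theorem for inverse limits.} Proc. Amer. Math. Soc. 11 (1960), 478--483.
\bibitem{Buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces.} Birkh\"auser, 1992.
\bibitem{DN} A. Duca and V. Nersesyan, \emph{Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation.} arXiv:2101.12103.
\bibitem{GR} N. Gro{\ss}e and M. Rupflin, \emph{Holomorphic quadratic differentials dual to Fenchel--Nielsen coordinates.} arXiv:1806.04384.
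\bibitem{Handel} M. Handel, \emph{A pathological area preserving $C^\infty$ diffeomorphism of the plane.} Proc. Amer. Math. Soc. 86 (1982), 163--168.
\bibitem{Hummel} C. Hummel, \emph{Gromov's compactness theorem for pseudo-holomorphic curves.} Birkh\"auser, 1997.
\bibitem{KPS} B. Kazandjian, E. Pozzoli and M. Sigalotti, \emph{Orbits and attainable Hamiltonian diffeomorphisms of mechanical Liouville equations.} arXiv:2509.24960.
\bibitem{Riera} G. Riera, \emph{A formula for the Weil--Petersson product of quadratic differentials.} J. Anal. Math. 95 (2005), 105--120.
\bibitem{RT} M. Rupflin and P. M. Topping, \emph{Horizontal curves of hyperbolic metrics.} Calc. Var. Partial Differential Equations 57 (2018), article 106.
\bibitem{RTglobal} M. Rupflin and P. M. Topping, \emph{Global weak solutions of the Teichm\"uller harmonic map flow into general targets.} Anal. PDE 12 (2019), 815--842.
\bibitem{RTZ} M. Rupflin, P. M. Topping and M. Zhu, \emph{Asymptotics of the Teichm\"uller harmonic map flow.} Adv. Math. 244 (2013), 874--893.
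\bibitem{Wol87} S. A. Wolpert, \emph{Geodesic length functions and the Nielsen problem.} J. Differential Geom. 25 (1987), 275--296.
\bibitem{Wol12} S. A. Wolpert, \emph{Geodesic-length functions and the Weil--Petersson curvature tensor.} J. Differential Geom. 91 (2012), 321--359.
\bibitem{Wu} Y. Wu, \emph{A new uniform lower bound on Weil--Petersson distance.} arXiv:2005.09196.
\end{thebibliography}

\end{document}
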